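\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{No finite axiomatizations for semialgebraic measurement beyond comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a structure on $\R^d$ with finitely many semialgebraic relations. We show that the finite structures representable in $M$ can be axiomatized by a first-order sentence only if every hypersurface separating the true side of a relation from its false side either involves a single argument or is locally a comparison $g(x)=h(y)$ of two arguments. This holds even if the sentence need only be correct on finite structures.
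\end{abstract}

\section{Introduction}
Let $M$ be a structure on $\R^d$ with finitely many semialgebraic relations. A finite structure is \emph{representable} in $M$ if it can be mapped into $M$ so that all relations are preserved and reflected. Scott and Suppes \cite{ScoSup58} raised the problem of when such a class, a \emph{theory of measurement}, can be axiomatized by a first-order sentence. They gave axioms for the relation $x>y+1$, which produces the semiorders, and showed that no universal sentence works for $x-y\leq z-w$. They also conjectured that a finitely axiomatizable class of finite structures that is closed under substructures always has a universal axiom. Tait \cite{Tai59} refuted this (see also \cite{CheFlu20}). So there are two questions for each $M$: whether there is a universal axiom, or equivalently a finite list of forbidden substructures, and whether there is any axiom at all.

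The first question has been answered one model at a time. Negative answers are known for additive conjoint measurement and Euclidean distance comparisons \cite{Tit72}, for order types \cite{BokStu89}, and for Euclidean preferences \cite{CPW17,Pet17}. A recent result in the same spirit, for a logic of majorities, is \cite{MosPed26}. The lack of a general method is remarked on, in the case of preference domains, in \cite{ELP22}. Much less is known about the second question. Lindstr\"om gave a negative answer for differences (see \cite[Chapter 21]{LKST90}), but we know of no result that covers a general family of models.

In this paper we answer both questions for all semialgebraic models that go beyond comparing two scale values. Call a hypersurface a \emph{wall} if, somewhere along it, a relation of $M$ is true on one side and false on the other. We show that there is no axiom if some wall involves three or more arguments, or involves two and is not locally of the form $g(x)=h(y)$. The exception is needed, as the semiorders show. The theorem applies to polynomial conjoint measurement \cite{Tve67}, to order types, and to distance comparisons and spatial preferences under any semialgebraic norm in any dimension, including the Manhattan preferences of \cite{CNSVW22}. It also applies to every class that is closed under substructures and lies between the class of such a model and the class of any other semialgebraic model.

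The proof has two parts. First we find configurations with many tuples lying almost on walls, where these tuples form a hypergraph with no short cycles. Each tuple can be declared to lie on either side of its wall, and there are too many choices for all of them to be representable. This combines the deletion method of Erd\H{o}s \cite{Erd59} with Warren's bound on sign patterns \cite{War68}. Linearizing at generic boundary points has been used before to count semialgebraic graphs \cite{Sau21}. Then we show that a first-order sentence cannot detect the bad choices, by exchanging points one at a time with points of decoy neighborhoods. Adding copies of neighborhoods is a known technique for sparse structures \cite{ADG08}, \cite[Theorem 15]{HamJac18}, and our exchange is in the spirit of the locality theorem for order-invariant logic \cite{GroSch00}. Our structures are dense, and the main work is to place the decoys so that the relations of $M$ do not give them away.

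Section \ref{S:reps} contains the definitions and the facts we need about walls. The configurations are built in Section \ref{S:charts}, and in Section \ref{S:result} we prove the theorem and give the applications.

\section{Representable structures}\label{S:reps}
We fix a finite relational signature $\mathcal L$. Structures are non-empty, substructures are induced, and sentences may use equality. A polynomial on $(\R^d)^m$ has \emph{blocks} $x_1,\ldots,x_m$ of $d$ variables each. We write $\nabla_i$ for the gradient in the $i$th block, and $x[c]$ for the $c$th coordinate of $x\in\R^d$.

We use the following standard facts (see \cite{BCR98} for the semialgebraic geometry). The common zeros in $\R^n$ of two coprime real polynomials form a set of dimension at most $n-2$, and removing an algebraic set of this dimension from a connected open set leaves it connected. By cell decomposition, a semialgebraic set of dimension $e$ contains $O(t^e)$ points of $\{-t,\ldots,t\}^n$. A non-zero polynomial of degree $\delta$ vanishes on at most a proportion $\delta/(2t+1)$ of this grid (the Schwartz--Zippel lemma).

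\begin{definition}[representable]
A \emph{model} is an $\mathcal L$-structure $M$ with universe $\R^d$, for some $d\geq 1$, whose relations are semialgebraic. A \emph{representation} of a finite structure $A$ is a map $h:A\to\R^d$ such that $A\models R(\bar a)\iff M\models R(h(\bar a))$ for all $R\in\mathcal L$ and all $\bar a$. It is \emph{stable} if all maps close enough to $h$ are also representations of $A$. We write $\Rep(M)$ for the class of finite structures with a representation, and $\Rep^\circ(M)$ for the class of those with a stable one.
\end{definition}

Both classes are closed under substructures. Representations need not be injective, so any semialgebraic universe can be replaced by $\R^d$, by pulling back along a semialgebraic surjection. Sorts can be coded by unary relations.

A \emph{basic relation} of $M$ is a set $S\subseteq(\R^d)^m$ defined by an atomic formula $R(x_{i_1},\ldots,x_{i_l})$ whose variables are exactly $x_1,\ldots,x_m$. There are finitely many of these.

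\begin{definition}[wall]
A \emph{wall} of a basic relation $S$ is an irreducible real polynomial $P$ for which there is an open set $U$, called a \emph{window}, such that:
\begin{enumerate}
\item $P$ has a zero in $U$, and $\nabla P$ has none.
\item $S\cap U$ and $\{P>0\}\cap U$ differ by a nowhere dense set.
\end{enumerate}
The \emph{arity} of $P$ is the number of blocks it depends on. A wall is \emph{flat} if it has arity 1, or if it has arity 2, say with blocks $x_1,x_2$, and satisfies the following condition. At every zero of $P$ where $\nabla_1P$ and $\nabla_2P$ are non-zero, the bilinear form $\nabla_1\nabla_2P$ vanishes on $H_1\times H_2$, where $H_i$ is the hyperplane orthogonal to $\nabla_iP$.
\end{definition}

The walls of $M$ are the walls of its basic relations. We often regard a wall as a polynomial in just the blocks it depends on. The zeros of $P$ in $U$ form a smooth hypersurface, so a polynomial not divisible by $P$ is non-zero on a dense open subset of them. In particular, $\nabla_iP\neq0$ on such a subset whenever $P$ depends on $x_i$.

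\begin{lemma}\label{L:walls}
A basic relation $S$ has finitely many walls, up to scalar multiples. On each connected component of the set where none of them vanishes, the truth value of $S$ is constant outside a nowhere dense set.
\end{lemma}
\begin{proof}
Define $S$ by sign conditions on pairwise non-proportional irreducible polynomials $P_1,\ldots,P_t$. If $P$ is a wall, then $P_1\cdots P_t$ vanishes at every zero of $P$ in a window, so $P$ is a multiple of some $P_i$.

Let $Z$ be the set of points where two of the $P_i$ vanish, or where some $P_i$ vanishes together with its gradient. This has codimension at least 2. So if $O$ is one of the components in the statement, then $O\setminus Z$ is connected. At a point of $O\setminus Z$ at most one $P_i$ vanishes. If one does, then $S$ has the same truth value on both sides of it, as otherwise $P_i$ or $-P_i$ would be a wall. The result follows.
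\end{proof}

We call this constant the \emph{generic value} of $S$ on the component. It is the actual truth value wherever no $P_i$ vanishes. The next lemma says that flat walls are comparisons.

\begin{lemma}\label{L:flat}
Let $P(x,y)$ be a flat wall of arity 2. Near any zero where $\nabla_1P$ and $\nabla_2P$ are non-zero, the zero set of $P$ is given by an equation $g(x)=h(y)$, where $g$ and $h$ are smooth real functions with non-zero gradients.
\end{lemma}
\begin{proof}
After permuting coordinates, write $x=(x[1],\bar x)$, and write the zero set locally as $x[1]=\phi(\bar x,y)$ with $\nabla_y\phi\neq0$. Then $P$ is a non-vanishing smooth multiple of $\phi-x[1]$, and on $H_1\times H_2$ their mixed derivatives are proportional. So flatness says that each derivative of $\nabla_y\phi$ with respect to $\bar x$ is parallel to $\nabla_y\phi$. Hence the direction of $\nabla_y\phi$ does not depend on $\bar x$. Put $h(y)=\phi(\bar x_0,y)$ for a fixed $\bar x_0$. Then locally $\phi(\bar x,y)=\psi(\bar x,h(y))$, where $\psi$ has non-zero derivative in its last argument. Now solve $x[1]=\psi(\bar x,h(y))$ for $h(y)$.
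\end{proof}

By the theorem of Warren \cite{War68}, in the form given in \cite[Theorem 6.2.1]{Mat02}, there is an absolute constant $C$ with the following property. If $s\geq n\geq 1$ and $\delta\geq1$, then $s$ polynomials of degree at most $\delta$ take at most $(C\delta s/n)^n$ sign vectors in $\{-,0,+\}^s$ on $\R^n$. This will be our only source of non-representable structures.

\begin{lemma}\label{L:count}
For every model $N$ and atomic formula $\alpha(x_1,\ldots,x_m)$ there is a $\Delta$ such that the following holds. If $V$ is finite and non-empty, and $T\subseteq V^m$ has at least $\Delta|V|$ members, then some subset of $T$ is not of the form $\{\bar v\in T:N\models\alpha(h(\bar v))\}$ for any map $h:V\to N$.
\end{lemma}
\begin{proof}
Suppose $N$ has universe $\R^{d'}$, and let $\lambda=|T|/|V|\geq d'$. The number of subsets of this form is at most $(C'\lambda)^{d'|V|}$, where $C'$ depends only on $N$ and $\alpha$. For large $\lambda$ this is less than $2^{\lambda|V|}$.
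\end{proof}

\section{Charts}\label{S:charts}
From now until Theorem \ref{T:main} we fix a model $M$ with a wall that is not flat. Let $r\geq2$ be the largest arity of a wall of $M$. Fix a basic relation $S\subseteq(\R^d)^m$, a non-flat wall $P$ of $S$ of arity $r$, and a window $U$ for $P$. We may assume that the blocks of $P$ are $x_1,\ldots,x_r$.

An $r$-uniform hypergraph is \emph{$k$-sparse} if its vertex-edge incidence graph has no cycle of length at most $2k$. In that case every non-empty family of at most $k$ edges has a vertex lying in exactly one of them. We always take $k\geq2$, so two edges share at most one vertex.

\begin{definition}[chart]\label{D:chart}
A \emph{chart} consists of:
\begin{itemize}
\item a finite non-empty $r$-uniform hypergraph $(V,E)$, whose vertices we call \emph{sorts} and whose edges we call \emph{ties},
\item an integer $D\geq1$, with $D=1$ if $r=2$,
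\item for each tie $e$, a linear form $\ell_e(\xi)=\sum_{v\in e}\gamma_{ev}\cdot\xi_v$, where every $\gamma_{ev}\in\R^D$ is non-zero,
\item for each sort $v$, a polynomial map $p_v:\R^D\times\R\to\R^d$.
\end{itemize}
We require the following for every wall $Q$ of $M$, of arity $l$ say, and all sorts $v_1,\ldots,v_l$, with repetitions allowed. The polynomial
\[Q(p_{v_1}(\xi_1,\tau),\ldots,p_{v_l}(\xi_l,\tau))\]
is non-zero, and its lowest non-zero coefficient $f(\xi_1,\ldots,\xi_l)$, as a polynomial in $\tau$, satisfies one of these conditions:
\begin{enumerate}
\item $f$ is \emph{invariant}. That is, for each sort $v$, it is unchanged when the same vector is added to all the $\xi_i$ with $v_i=v$.
\item $\{v_1,\ldots,v_l\}$ is a tie $e$, and $f$ is a scalar multiple of a power of $\ell_e$.
\end{enumerate}
A tie $e$ is \emph{visible} if there is a tuple $\bar v_e=(v_1,\ldots,v_m)$ of distinct sorts, with $e=\{v_1,\ldots,v_r\}$, such that $(p_{v_i}(\xi_i,0))_{i\leq m}$ always lies in $U$, and the lowest coefficient for $P$ and $v_1,\ldots,v_r$ is $\ell_e$.
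\end{definition}

One should think of $\tau$ as small, and of each sort as a tiny cluster of points with local coordinate $\xi$. The walls detect translations of whole clusters only through the forms $\ell_e$. We need sparse charts with many visible ties. The next two lemmas supply the hypergraphs for $r\geq3$ and for $r=2$ respectively.

\begin{lemma}\label{L:sample}
Let $r\geq3$, and let $\mathcal F$ be a finite set of non-zero polynomials, each in fewer than $r$ blocks. Let $\Phi(z_1,\ldots,z_r)$ be a product of pairwise non-proportional irreducible polynomials that depend on all $r$ blocks, one of which is $z_1[1]+\cdots+z_r[1]$. Suppose that permuting the blocks changes $\Phi$ only by a scalar. Then for all $k$ and $\Delta$ there is a finite non-empty family $(z_v)_{v\in V}$ in $\Z^d$ with the following properties, where $E$ is the set of $r$-subsets of $V$ on which $\Phi$ vanishes.
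\begin{enumerate}
\item No member of $\mathcal F$ vanishes on a tuple of distinct elements of $V$.
\item $\nabla_1\Phi,\ldots,\nabla_r\Phi$ are all non-zero on each $e\in E$.
\item $(V,E)$ is $k$-sparse.
\item At least $\Delta|V|$ edges $e$ satisfy $\sum_{v\in e}z_v[1]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large $\lambda$, let $n\to\infty$, and put $t=\lfloor n^{r-1}/\lambda\rfloor$. Choose $n$ points independently and uniformly from $\{-t,\ldots,t\}^d$. Implied constants may depend on everything except $n$. Call an $r$-set \emph{regular} if $\Phi$ vanishes on it and no $\nabla_i\Phi$ does, and \emph{singular} if $\Phi$ and some $\nabla_i\Phi$ both vanish on it.

The expected number of tuples violating (1) is $O(n^{r-1}/t)=O(1)$. For each $i$, every irreducible factor of $\Phi$ fails to divide some coordinate of $\nabla_i\Phi$. So $\{\Phi=0,\nabla_i\Phi=0\}$ has codimension at least 2, and the expected number of singular sets is $O(n^r/t^2)=o(1)$.

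Given all but one of its points, an $r$-set is regular with probability $O(1/t)$. Indeed, it can only be regular if $\Phi$ is a non-zero polynomial in the remaining point, and then the Schwartz--Zippel lemma applies. So if each of $l$ given $r$-sets has a vertex outside the earlier ones, they are all regular with probability $O(t^{-l})$. Call such a sequence of regular sets \emph{bad} if $2\leq l\leq k$ and it covers at most $l(r-1)$ vertices. The expected number of bad sequences is $O(1)$. A hypergraph of regular sets that is not $k$-sparse contains a bad sequence. To see this, take a shortest cycle of its incidence graph. Either it has just two edges of the hypergraph, which share at least two vertices, or its edges meet only in vertices of the cycle, and each has $r-2\geq1$ vertices of its own.

Let $Z$ be the set of vertices in tuples violating (1), in singular sets, or in bad sequences. Deleting $Z$ ensures (1)--(3), and $\mathbb E|Z|=O(1)$. In the hypergraph of regular sets we have
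\[\mathbb E\sum_v\deg(v)^2=O(n^r/t+n^{2r-1}/t^2)=O(n).\]
So, by the Cauchy--Schwarz inequality, the expected number of regular sets meeting $Z$ is $O(\sqrt n)$. Finally, the expected number of $r$-sets with $\sum z_v[1]=0$ is at least $c\lambda n$ for large $n$, where $c>0$ depends only on $r$. If $c\lambda>\Delta$ and $n$ is large, then some outcome satisfies (4) after the deletion.
\end{proof}

\begin{lemma}\label{L:lines}
For all $k$ and $\Delta$ there are disjoint finite non-empty sets $V_1,V_2$, and integers $\alpha_v,\beta_v$ for $v\in V_1\cup V_2$, such that the graph of pairs $(u,v)\in V_1\times V_2$ with $\beta_u+\beta_v+\alpha_u\alpha_v=0$ is $k$-sparse and has at least $\Delta|V_1\cup V_2|$ edges.
\end{lemma}
\begin{proof}
Fix a large integer $\lambda$, let $t\to\infty$, and take $n=\lambda t^2$ vertices on each side. Choose integers $|\alpha_v|\leq t$ and $|\beta_v|\leq2t^2$ independently and uniformly. A pair is an edge with probability at least $1/(10t^2)$, so we expect at least $\lambda n/10$ edges. Given everything except one of its two $\beta$ values, a pair is an edge with probability at most $t^{-2}$. Hence $\mathbb E\sum_v\deg(v)^2=O(n)$.

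A cycle $u_1v_1\ldots u_lv_l$ forces $\sum_i\alpha_{u_i}(\alpha_{v_i}-\alpha_{v_{i-1}})=0$, where $v_0=v_l$, and this has probability $O(1/t)$. Given the $\alpha$ values, its first $2l-1$ edges are present with probability at most $t^{-2(2l-1)}$. So the expected number of cycles of length at most $k$ is $O(t)$. By the Cauchy--Schwarz inequality, deleting their vertices removes $O(\sqrt{tn})=o(n)$ edges in expectation.
\end{proof}

\begin{proposition}\label{P:charts}
For all $k$ and $\Delta$ there is a $k$-sparse chart with at least $\Delta|V|$ visible ties.
\end{proposition}
\begin{proof}
\emph{Case 1: $r\geq3$.} Choose a zero $a=(a_1,\ldots,a_m)\in U$ of $P$ with $\nabla_iP(a)\neq0$ for all $i\leq r$. Choose invertible linear maps $T_1,\ldots,T_m$ of $\R^d$ such that $\nabla_iP(a)\cdot T_iz=z[1]$ for $i\leq r$. For each wall $Q$, of arity $l$ say, and all \emph{colors} $c_1,\ldots,c_l\in\{1,\ldots,m\}$, let $Q_0$ be the non-zero homogeneous part of lowest degree of
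\[Q(a_{c_1}+T_{c_1}z_1,\ldots,a_{c_l}+T_{c_l}z_l).\]
Take the irreducible factors of the polynomials $Q_0$ that depend on $r$ blocks, and their images under permutations of the blocks. Let $\Phi$ be their product, with one factor from each proportionality class. The factor $z_1[1]+\cdots+z_r[1]$ comes from $P$.

Put all the other irreducible factors of the $Q_0$ into $\mathcal F$. In addition, for each $Q_0$ and each partition of its $l$ blocks into fewer than $l$ classes, write
\begin{equation}\label{E:diag}
Q_0=\sum_\mu C_\mu(y)\,\delta^\mu.
\end{equation}
Here $y$ lists the first block of each class, $\delta$ lists each other block minus the first block of its class, and $\mu$ is a multi-index. Put every non-zero $C_\mu$ into $\mathcal F$. As $r$ is the largest arity of a wall, every member of $\mathcal F$ involves fewer than $r$ blocks.

Apply Lemma \ref{L:sample} with a large $\Delta'$ in place of $\Delta$. Give the colors $r+1,\ldots,m$ to one vertex each. These vertices lie in at most $m|V|$ edges. Color the others at random with $1,\ldots,r$. For some such coloring $c$, at least $(\Delta'-m)|V|\,r!/r^r\geq\Delta|V|$ edges satisfy $\sum z_v[1]=0$ and have all the colors $1,\ldots,r$.

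Let $D=d$, let $K$ be an integer exceeding the degree of every wall, and put
\[p_v(\xi,\tau)=a_{c(v)}+\tau^KT_{c(v)}(z_v+\tau\xi).\]
Let $\ell_e$ be the differential of $\Phi$ at $e$, scaled to be $\sum_{v\in e}\xi_v[1]$ if $\sum_{v\in e}z_v[1]=0$. The polynomial in Definition \ref{D:chart} is
\[\tau^{K\deg Q_0}\big(Q_0(z_{v_1}+\tau\xi_1,\ldots,z_{v_l}+\tau\xi_l)+O(\tau^K)\big).\]
The first term in the bracket is non-zero and has degree less than $K$ in $\tau$, so $f$ is its lowest coefficient.

Suppose the sorts $v_i$ are distinct. Then either no factor of $Q_0$ vanishes at $(z_{v_1},\ldots,z_{v_l})$, and $f$ is constant, or the sorts form a tie $e$. In the second case exactly one factor of $\Phi$ vanishes there, and its differential is proportional to $\ell_e$, so $f$ is a multiple of a power of $\ell_e$. Suppose instead that some sort is repeated, and use \eqref{E:diag} for the partition by sorts. No non-zero $C_\mu$ vanishes at the points $z_v$. So $f$ is the part of lowest degree of $\sum_\mu C_\mu(z)\delta^\mu$, where $\delta$ now lists differences between the $\xi_i$ of a common sort. This is invariant. Thus we have a chart, and the edges counted above are visible.

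\medskip
\emph{Case 2: $r=2$.} For each wall $Q$ of arity 2, let $Q_*(x,h)$ be the non-zero part of $Q(x,x+h)$ of lowest degree in $h$. Choose a zero $a\in U$ of $P$ such that:
\begin{enumerate}
\item $\nabla_1P$ and $\nabla_2P$ are non-zero, and $\nabla_1\nabla_2P$ does not vanish on $H_1\times H_2$.
\item Apart from multiples of $P(x_1,x_2)$, no polynomial obtained by substituting distinct blocks from $x_1,\ldots,x_m$ into a wall vanishes at $a$.
\item No $Q_*(a_i,\cdot)$ is the zero polynomial.
\end{enumerate}
Each condition holds on a dense open set of zeros in $U$. For (1), note that where $\nabla_iP\neq0$ the space $H_i$ is spanned by finitely many polynomial vector fields orthogonal to $\nabla_iP$. As $P$ is not flat, applying $\nabla_1\nabla_2P$ to some pair of them gives a polynomial not divisible by $P$.

We can also arrange that no $Q_*(a_i,\cdot)$ vanishes identically on $H_i$, for $i=1,2$. For fixed $a_1$ this excludes only finitely many hyperplanes $H_1$. Take $u_i\in H_i$ with $\nabla_1\nabla_2P(u_1,u_2)\neq0$, and move $a_2$ along a curve in $\{P(a_1,\cdot)=0\}$ with initial velocity $u_2$. Then $\nabla_1P\cdot u_1$ has non-zero derivative. So after a small enough move, $H_1$ is close to its original position but different from it, and is therefore not excluded. All our conditions are open, so we can then do the same for $H_2$.

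Now choose $u_i\in H_i$ for $i\leq2$, and $w_i\in\R^d$ for $i\leq m$, on which no $Q_*(a_i,\cdot)$ vanishes, such that
\[\nabla_1\nabla_2P(u_1,u_2)=\nabla_1P\cdot w_1=\nabla_2P\cdot w_2=1.\]
Here all derivatives are taken at $a$. Let $\kappa_i=\frac12\nabla_i\nabla_iP(u_i,u_i)$ for $i\leq 2$. Take the graph of Lemma \ref{L:lines}, with $m\Delta$ in place of $\Delta$, and give color $i$ to $V_i$. Add one isolated sort $v$ of each color $i=3,\ldots,m$, with $p_v(\xi,\tau)=a_i+\tau\xi w_i$. Choose distinct integers $\nu_v$, write $\alpha'_v=\alpha_v+\tau^2\nu_v$, and for $v\in V_i$ put
\[p_v(\xi,\tau)=a_i+\tau^3\alpha'_vu_i+\tau^6\big(\beta_v+\tau\xi-\kappa_i(\alpha'_v)^2\big)w_i.\]
For $u\in V_1$ and $v\in V_2$, Taylor's formula gives
\[P(p_u(\xi_u,\tau),p_v(\xi_v,\tau))=\tau^6\big(\beta_u+\beta_v+\alpha_u\alpha_v+\tau(\xi_u+\xi_v)+O(\tau^2)\big).\]
So the lowest coefficient is constant unless $e=\{u,v\}$ is an edge, in which case it is $\ell_e=\xi_u+\xi_v$. By (2), walls of arity 1, and all other instances of walls on sorts of different colors, give constants.

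It remains to consider a wall $Q$ on two sorts of the same color $i$. If the sorts are different, the two points differ by $\tau^n(cu_i+O(\tau))$, where $n\in\{3,5\}$ and $c\neq0$ does not depend on the $\xi$. Then $f$ is the non-zero constant $Q_*(a_i,cu_i)$. If the sorts are equal, then $f=Q_*(a_i,(\xi_2-\xi_1)w_i)$, which is non-zero and invariant. So we have a chart in which every tie is visible.
\end{proof}

\section{Non-finite axiomatizability}\label{S:result}
Fix a quantifier rank $q$, and put $\rho=2^{q+1}$. Let $m_0$ be the largest arity of a symbol of $\mathcal L$, and fix a $k$-sparse chart with $k\geq\max(2^{m_0},2\rho+2)$. Then the forms $\ell_e$, for the ties inside any set of at most $m_0$ sorts, are linearly independent. Let $\F$ be a countable subfield of $\R$ containing the coefficients of all the $\ell_e$, and of the finitely many polynomials $f$ in Definition \ref{D:chart} (taking one wall from each proportionality class).

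A \emph{configuration} is a finite non-empty set in which each element has a sort and a \emph{value} in $\R^D$. A \emph{twist} is a vector $s\in\R^E$. The \emph{tests} of a configuration under the twist $s$ are the following numbers, evaluated at the values of distinct elements with the appropriate sorts:
\begin{itemize}
\item $f(\xi_1,\ldots,\xi_l)$, for each invariant $f$ arising in Definition \ref{D:chart},
\item $\ell_e(\xi)+s_e$, for each tie $e$.
\end{itemize}
A configuration, or a tuple of distinct elements, is \emph{clear} under $s$ if none of its tests is zero.

\begin{lemma}\label{L:twist}
To each configuration $Y$ that is clear under $s$ we can assign an $\mathcal L$-structure $A(Y,s)$ on $Y$ so that:
\begin{enumerate}
\item The truth value of an atomic formula at a tuple of distinct elements depends only on their sorts, their values and $s$. It is a locally constant function of the values and $s$ wherever the tuple is clear.
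\item $A(Y,0)\in\Rep^\circ(M)$ whenever it is defined.
\item If $e$ is visible, the formula defining $S$ holds at a tuple with sorts $\bar v_e$ and values $\xi$ if and only if $\ell_e(\xi)+s_e>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $s=0$, and take a clear tuple with sorts $v_i$ and values $\xi_i$. By Definition \ref{D:chart} there are a ball around $\xi$ and a $\tau_0>0$ such that no wall vanishes at the points $p_{v_i}(\xi'_i,\tau)$, for $\xi'$ in the ball and $0<\tau<\tau_0$. The generic value of each basic relation is constant on this connected set, and we take it as the truth value. For (2), map each element to its point $p_v(\xi,\tau)$ for a small $\tau$. Then perturb the map slightly so that none of the polynomials $P_i$ from the proof of Lemma \ref{L:walls} vanishes on a tuple of distinct elements. The result is a stable representation.

For general $s$, choose $\eta\in(\R^D)^V$ with $\ell_e(\eta)=s_e$ for all ties $e$ among the sorts of the tuple, and add $\eta_v$ to each value of sort $v$. The tests of the new tuple under $0$ equal the tests of the old tuple under $s$, and we use the truth value of the new tuple. The possible $\eta$ form a non-empty affine space, so the choice does not matter. As $\eta$ can be chosen linearly in $s$, we get (1). Part (3) holds because the generic value of $S$ in $U$ is given by the sign of $P$.
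\end{proof}

Now fix $\sigma\in\{-1,1\}^E$. For $X\subseteq V$, an \emph{$X$-configuration} $Y$ consists of the set $X$, where $v\in X$ has sort $v$ and value $0$, together with finitely many \emph{free} elements, the coordinates of whose values are algebraically independent over $\F$. Under the twist $0$, the only tests of $Y$ that vanish are those of ties on elements of $X$. Indeed, an invariant $f$ is a non-zero polynomial in differences of values of a common sort, and each sort has at most one element that is not free. So $A(Y,\epsilon\sigma)$ is defined, and is the same structure, for all small $\epsilon>0$. We call it $A_\sigma(Y)$.

Our aim is to remove the elements of $X$ one at a time. Fix an $X$-configuration $Y$ and some $x\in X$. The \emph{depth} of a sort is its distance from $x$ in the hypergraph of ties contained in $X$. Let $B$ be the set of sorts of depth at most $\rho$. By sparseness, each tie in $X$ that meets $B$ has one sort of least depth, its \emph{parent}, and $r-1$ \emph{children} of the next depth. Each sort in $B\setminus\{x\}$ is a child of exactly one such tie. We call the tie \emph{inner} if its parent has depth less than $\rho$.

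We build decoy copies of $B$, indexed by a number $j$. List the inner ties as $e_1,e_2,\ldots$, in order of non-decreasing depth of their parents. Let $W_i$ be the space of families $(\zeta_v)$ in $\R^D$, indexed by the children of $e_i$, with $\sum\gamma_{e_iv}\cdot\zeta_v=0$. Let $o_i$ be a family over $\F$ for which this sum is 1. Since every $\gamma_{e_iv}$ is non-zero,
\begin{equation}\label{E:onto}
\text{the projection of $W_i$ to any $r-2$ or fewer children is onto.}
\end{equation}
Put $W_0=\R^D$, and choose a basis $w_{i0},w_{i1},\ldots$ of each $W_i$ with entries in $\F$.

Let $J=2^q+1$, and let $\Lambda\geq2$ be an integer exceeding the degree of every invariant $f$. For real $j\in[-J,J]$, for $0\leq b<\dim W_i$, and for a parameter $\theta\in(0,1)$, define the \emph{scale}
\[g_{ib}(j)=\theta^{\Lambda^{-n}},\qquad\text{where } n=(3Ji+j)rD+b.\]
We call $n$ its \emph{rank} and $i$ its \emph{group}. All scales tend to $0$ uniformly as $\theta\to0$. If the rank of $g'$ exceeds that of $g$ by at least 1, then $g\leq(g')^\Lambda$. This applies whenever $g'$ is in a later group than $g$.

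Define $\zeta_v(j)\in\R^D$ for $v\in B$ recursively. Put $\zeta_x(j)=\sum_bg_{0b}(j)w_{0b}$. If $e_i$ has parent $u$, put
\[(\zeta_v(j))_{v\text{ a child of }e_i}=\sum_bg_{ib}(j)w_{ib}-(\gamma_{e_iu}\cdot\zeta_u(j))\,o_i.\]
Then $\ell_e(\zeta(j))=0$ for every inner tie $e$. A \emph{new element} is a pair $(v,j)$ with $v\in B$. It has sort $v$, the depth of $v$, \emph{index} $j$, and value $\zeta_v(j)-\zeta_v(0)$. The \emph{old elements} are those of $Y\setminus B$, and we give index $0$ to the members of $X\setminus B$.

The \emph{pattern} of a tuple of distinct elements records:
\begin{itemize}
\item the identity of each old element and the sort of each new one,
\item the sign of $j-j'$ for the indices of any two new elements whose depths differ by at most 1,
\item the sign of the index $j$ of each new element of depth $\rho$.
\end{itemize}
The tuple is \emph{spaced} if each of these numbers $j-j'$ and $j$ is either $0$ or has absolute value at least 1. The index vectors of the spaced tuples with a given pattern form a compact convex set.

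\begin{lemma}\label{L:tests}
If $\theta$ is small enough, then a test of a spaced tuple vanishes under the twist $0$ if and only if it is the test of a tie on elements that are not free and all have the same index.
\end{lemma}
\begin{proof}
A test involves at most $r$ elements, so there are finitely many tests and patterns to consider. We fix one of each and let $\theta\to0$. All estimates are uniform over the spaced tuples with the given pattern.

Consider first an invariant $f$. For each sort that occurs on a non-free element of the tuple, choose one such element as the \emph{anchor} of the sort. Subtract the value of the anchor, if there is one, from the other values of that sort. Let $y$ list the resulting values of the free elements, and let $\delta$ list those of the remaining non-anchors, which are all new. By invariance the test equals $\tilde f(y,\delta)$ for a non-zero polynomial $\tilde f$ over $\F$ of degree less than $\Lambda$.

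We claim that after an invertible linear change of $\delta$ over $\F$, depending only on the pattern, each coordinate has the form
\[\delta_h=c_hg_h(1+o(1)),\]
where the $c_h$ are non-zero constants and the $g_h$ are scales whose ranks differ pairwise by at least 1. If $r=2$, then $D=1$, each $\zeta_v(j)$ is a fixed non-zero multiple of $g_{00}(j)$, and $\delta$ has at most one coordinate, so the claim is clear.

Suppose $r\geq3$. A sort contributes to $\delta$ only if it occurs twice, so at most $\lfloor r/2\rfloor\leq r-2$ sorts contribute. Consider the new elements $(v,j)$ of the tuple for which $v$ contributes and is a child of $e_i$ (or is $x$, if $i=0$). Each coordinate of $\zeta_v(j)$ is a linear form in the scales $g_{ib}(j)$, plus a combination of scales from earlier groups. Regard the scales as indeterminates. Then these linear forms are independent, by \eqref{E:onto} and because different indices use different scales. So the coordinates of $\delta$ coming from these elements have independent parts in group $i$. Row reduction gives these parts distinct scales of highest rank. The children of $e_i$ have equal depth and the tuple is spaced, so the ranks of the scales involved differ pairwise by at least 1, and their order is fixed by the pattern. Earlier groups are negligible in comparison. Doing this for each $i$ proves the claim.

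Write $\tilde f=\sum_\mu c_\mu(y)\delta^\mu$ in the new coordinates. The vector $y$ tends to the list of values of the free elements, so each non-zero polynomial $c_\mu$ has a non-zero limit. List the $g_h$ by increasing rank, and take the lexicographically least $\mu$ with $c_\mu\neq0$. Since $g_h\leq g_{h+1}^\Lambda$ and $\deg\tilde f<\Lambda$, this term dominates all the others. So the test is non-zero.

Now consider the test of a tie $e$. If one of its elements is free, the test has a non-zero limit. Otherwise $e\subseteq X$. If $e$ misses $B$, then all indices and values are $0$. For the other cases, note that if $u\in B$ and $\gamma\neq0$, then $\gamma\cdot\zeta_u(j)$ is a non-trivial combination of the scales $g_{ib}(j)$, with coefficients independent of $j$. This follows from \eqref{E:onto} if $r\geq3$, and was noted above if $r=2$. Taking the term of highest rank gives
\begin{equation}\label{E:mono}
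\gamma\cdot(\zeta_u(j)-\zeta_u(j'))\neq0\quad\text{whenever }|j-j'|\geq1.
\end{equation}

Let $u$ be the parent of $e$, and let $j_v$ be the index of the element of sort $v$. If $e$ is not inner, the test is $\gamma_{eu}\cdot(\zeta_u(j_u)-\zeta_u(0))$, which vanishes exactly when $j_u=0$, by \eqref{E:mono}. If $e=e_i$, the test is $\sum_{v\in e}\gamma_{ev}\cdot\zeta_v(j_v)$. If the children do not all have the same index, then each index is shared by at most $r-2$ of them. By \eqref{E:onto} the part of the test in group $i$ is then non-trivial, and its term of highest rank dominates. If the children all have index $j$, the test is $\gamma_{eu}\cdot(\zeta_u(j_u)-\zeta_u(j))$, which vanishes exactly when $j_u=j$.
\end{proof}

\begin{proposition}\label{P:step}
There are an $(X\setminus\{x\})$-configuration $Y'$ and a finite structure $A_0$ such that $A_\sigma(Y)$ embeds into $A_0$, and $A_0$ and $A_\sigma(Y')$ satisfy the same sentences of quantifier rank at most $q$.
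\end{proposition}
\begin{proof}
Fix $\theta$ as in Lemma \ref{L:tests}. Whether a test of a spaced tuple vanishes under the twist $0$ depends only on the pattern. By compactness, the tests that do not vanish are bounded away from $0$. So for small $\epsilon>0$ every spaced tuple is clear under $\epsilon\sigma$. The spaced tuples with a given pattern form a connected set. Hence, by Lemma \ref{L:twist}(1), \emph{the atomic formulas satisfied by a spaced tuple under $\epsilon\sigma$ depend only on its pattern}.

Let $I=\{-J,\ldots,J\}$. For $a\in\{0,1\}$, let $Y_a$ consist of the old elements, the elements $(v,j)$ with $v\in B\setminus\{x\}$ and $j\in I$, and the single element $(x,a)$. All tuples of distinct elements of $Y_a$ are spaced, so we can put $A_a=A(Y_a,\epsilon\sigma)$. The old elements and the elements $(v,0)$ form a copy of $Y$ in $Y_0$. So, for small $\epsilon$, the structure $A_\sigma(Y)$ embeds into $A_0$.

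We next show that $A_1$ is isomorphic to some $A_\sigma(Y')$. The elements of index $0$ in $Y_1$ form a copy of $X\setminus\{x\}$ with all values $0$. Working outwards from $x$, choose $\eta\in(\R^D)^B$ with $\ell_e(\eta)=\sigma_e$ for every inner tie $e$. For $0\leq t\leq\epsilon$ and $0<t'\leq\epsilon$, add $t\eta_v$ to the value of each $(v,j)$ with $j\neq0$, and use the twist $t'\sigma$. The tests that vanished in Lemma \ref{L:tests} become $(t+t')\sigma_e$ if the common index is non-zero, and $t'\sigma_e$ otherwise. The other tests stay bounded away from $0$ if $\epsilon$ is small. So the structure is $A_1$ for all such $t$ and $t'$. At $t=\epsilon$, the only tests that tend to $0$ with $t'$ are those on elements of index $0$. We can therefore perturb the values of all other elements slightly, making their coordinates algebraically independent over $\F$, without changing the structure for any small $t'$. This gives $Y'$.

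Finally we give a winning strategy for Duplicator in the $q$-round Ehrenfeucht--Fra\"iss\'e game on $A_0$ and $A_1$. She has one in the $q$-round game on $(I,<,0)$ and $(I,<,1)$, since there are at least $2^q$ elements on each side of each constant (see \cite[Chapter 3]{Lib04}). She keeps two depths $\lambda<\mu$, initially $0$ and $\rho$. If Spoiler plays a new element whose depth is strictly between them, she first moves the nearer of $\lambda,\mu$ to that depth. The gap $\mu-\lambda$ is at worst halved in each round, so it is always at least 2.

She answers an old element, or a new element of depth at least $\mu$, by the same element. She answers a new element of depth at most $\lambda$ by the element of the same sort whose index is given by her strategy on $I$. In particular, $(x,0)$ and $(x,1)$ answer each other. Patterns never compare an index of depth at most $\lambda$ with $0$, or with an index of depth at least $\mu$. So equalities are preserved and corresponding tuples have the same pattern, and she wins.
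\end{proof}

\begin{theorem}\label{T:main}
Let $M$ and $N$ be models, and suppose that $M$ has a wall that is not flat. Let $\K$ be a class of finite structures that is closed under substructures and satisfies
\[\Rep^\circ(M)\subseteq\K\subseteq\Rep(N).\]
Then $\K$ is not the class of finite structures satisfying any first-order sentence.
\end{theorem}
\begin{proof}
Suppose a sentence of quantifier rank $q$ defines $\K$. Let $\alpha$ be the atomic formula defining $S$, and take $\Delta$ from Lemma \ref{L:count} for $N$ and $\alpha$. By Proposition \ref{P:charts} there is a chart, as sparse as this section requires, with at least $\Delta|V|$ visible ties.

Let $\sigma\in\{-1,1\}^E$. We show by induction on $|X|$ that $A_\sigma(Y)\in\K$ for every $X$-configuration $Y$. If $X=\emptyset$, then $Y$ is clear under $0$, so $A_\sigma(Y)=A(Y,0)\in\Rep^\circ(M)$ by Lemma \ref{L:twist}. Otherwise apply Proposition \ref{P:step}. We have $A_\sigma(Y')\in\K$ by induction, so $A_0\in\K$, and so $A_\sigma(Y)\in\K$.

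Taking $Y=X=V$, we see that $A_\sigma(V)$ is representable in $N$ for every $\sigma$. By Lemma \ref{L:twist}(3), if $e$ is visible then $A_\sigma(V)\models\alpha(\bar v_e)$ if and only if $\sigma_e=1$. The tuples $\bar v_e$ are distinct, so this contradicts Lemma \ref{L:count}.
\end{proof}

\begin{corollary}
If $\Rep(M)$ is finitely axiomatizable, even just over finite structures, then every wall of $M$ has arity 1, or has arity 2 and is locally a comparison $g(x)=h(y)$ in the sense of Lemma \ref{L:flat}.
\end{corollary}
\begin{proof}
Take $N=M$ and $\K=\Rep(M)$.
\end{proof}

\begin{corollary}
Suppose $M$ has a wall that is not flat. For every model $N$ and every $n$ there is a finite structure that is not representable in $N$, although all its substructures with at most $n$ elements are stably representable in $M$.
\end{corollary}
\begin{proof}
The finite structures whose substructures with at most $n$ elements lie in $\Rep^\circ(M)$ form a class that contains $\Rep^\circ(M)$ and is defined by a universal sentence. So this class is not contained in $\Rep(N)$.
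\end{proof}

In the next corollary $\|\cdot\|$ is any semialgebraic norm on $\R^d$, such as a polyhedral norm or an $\ell_p$ norm with $p$ rational.

\begin{corollary}
None of the following classes is finitely axiomatizable, even over finite structures.
\begin{enumerate}
\item The structures representable by $\|x-y\|\leq\|z-w\|$, for any $d\geq1$.
\item The profiles of strict preferences that can be placed in $\R^d$ so that voter $v$ prefers $a$ to $b$ exactly when $\|v-a\|<\|v-b\|$, for any $d\geq1$.
\item The conjoint structures representable by
\[F(x_1[1],\ldots,x_d[d])\leq F(y_1[1],\ldots,y_d[d]),\]
for any polynomial $F$ that depends on at least two variables.
\item The order types of finite point sets in $\R^d$, with or without general position, for any $d\geq2$.
\item The unit ball graphs in $\R^d$, and the causal orders of finite subsets of Minkowski space $\R^{1+d}$, for any $d\geq2$.
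\end{enumerate}
\end{corollary}
\begin{proof}
For (1) and (2), let $M$ be the model on the real line and let $N$ be the model for the given norm. In (2) we distinguish voters from alternatives by a unary relation, given by the sign of an extra coordinate. The line embeds isometrically into every normed space, so $\Rep(M)\subseteq\Rep(N)$. In (2), a stable representation leaves no voter indifferent between two alternatives. The polynomials $z-w-x+y$ and $a+b-2v$ are walls of arity 4 and 3 respectively.

In the other cases we take $N=M$. For (3), choose a point with $x_i=y_i$ for all $i$ at which two partial derivatives of $F$ are non-zero. The difference of the two sides vanishes there, and has non-zero gradient in at least four blocks. Its irreducible factor vanishing there is, up to sign, a wall of arity at least 4. In the same way, the orientation determinant in (4) gives a wall of arity $d+1$, and stable representations are in general position. In (5) we have the walls $1-|x-y|^2$ and $(t-t')^2-|x-y|^2$. Taking $u_1=u_2$ to be a non-zero vector of $\R^d$ orthogonal to $x-y$ shows that they are not flat.
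\end{proof}

Part (3) is an exact criterion. If $F$ depends on at most one variable, then the relation is either always true or an arbitrary weak order on one factor, and finitely many axioms suffice.

In general, flatness of the walls is necessary for finite axiomatizability but not sufficient, and we do not classify the models whose walls are all flat. Both outcomes occur among them. The model on $\R^d$ with all the relations $x[i]<y[j]$ has a finite axiomatization, which says that these relations describe a weak order on $d$ copies of the universe. The posets of dimension at most 2 have none: a long fence has dimension 2, a fence together with a long crown has dimension 3, and by Hanf locality \cite[Chapter 4]{Lib04} no sentence separates the two families. The theorem also says nothing about a relation that holds only on a nowhere dense set, such as collinearity, since such a relation has no walls.

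\end{document}
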